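\documentclass[preprint,prd,aps,showkeys,nofootinbib]{revtex4}
\usepackage{amsmath}
\begin{document}

\title{A sum rule for the rare decays $h^0\rightarrow Z\gamma,VZ$ in the NB-LSSM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the decays $h^0\to Z\gamma,VZ$, with $V=\rho^0,\omega,\phi,J/\psi,\Upsilon(1S)$, analytically in the next-to-minimal B-L supersymmetric model (NB-LSSM). An earlier parameter scan, which kept only diagonal couplings in the loops, found deviations of about $10\%$ from the Standard Model (SM). We include the non-diagonal couplings and obtain the exact one-loop chargino amplitude in a form free of mixing matrices. This leads to the sum rule $\sqrt{\mu_{Z\gamma}}=(0.634+r)\sqrt{\mu_{ZZ}}+0.366\sqrt{\mu_{\gamma\gamma}}$, with a bound on $r$ that holds for all values of $\kappa$, $\lambda_2$, $\tan\beta'$ and the Higgs trilinear soft terms. Under stated conditions on the spectrum and the singlet admixture, the Higgs data confine all six signal strengths to $0.66$--$1.55$. The range is $0.81$--$1.30$ if the charginos are heavier than 200 GeV and $|\mu|\le2$ TeV. We also construct a point with $\mu_{Z\gamma}\ge1.20$ that satisfies the Higgs constraints of the earlier scan.
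\end{abstract}

\keywords{Higgs boson, rare Higgs decay, supersymmetric model, sum rule}
\maketitle

\section{Introduction}
The Higgs boson found in 2012 \cite{disc} has so far behaved as the SM predicts. Its couplings to $\gamma\gamma$ and $Z\gamma$ first appear at one loop \cite{LET,SMZg}, where new charged particles compete directly with the $W$ boson and the top quark. The $h^0Z\gamma$ vertex also enters the decays into a $Z$ boson and a vector meson $V$ \cite{AKN}.

The NB-LSSM extends the minimal supersymmetric SM (MSSM) by a gauged $U(1)_{B-L}$, right-handed neutrinos and three Higgs singlets. Dong, Guo, Lu, Zhao and Feng \cite{Dong} scanned 14 of its parameters. They found that the signal strengths of $h^0\to Z\gamma,VZ$ deviate from the SM by about $10\%$, and by up to $15\%$ in a one-dimensional scan, and they related this to the loop-induced vertex. The non-diagonal chargino and sfermion couplings were omitted. The same decays have since been studied in a $U(1)_X$ model with vector-like fermions \cite{Sun}.

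Complete one-loop amplitudes are known as sums over mass eigenstates, both in the MSSM \cite{DDHK} and in general models \cite{general}. The link between $Z\gamma$ and $\gamma\gamma$ for new charged particles was discussed in Ref.~\cite{CLW}, and the higgsino loop induced by singlet mixing in Ref.~\cite{singlet}. Closest to our work are the scans of Refs.~\cite{Cao,BBC}, which found a strong correlation between the two channels in the next-to-minimal model (NMSSM). More recently, a $20\%$ enhancement of the $Z\gamma$ width was reported in natural supersymmetry \cite{RNS}. A scan cannot exclude tuned regions that it does not sample, and we know of no proof of the correlation with a controlled error. We give such a proof here, without expanding in the masses or the mixing angles.

On the experimental side, the combined ATLAS and CMS value $\mu_{Z\gamma}=2.2\pm0.7$ \cite{comb} has been followed by $1.3^{+0.6}_{-0.5}$ from ATLAS \cite{ATLAS} and $1.10^{+0.52}_{-0.61}$ from CMS \cite{CMS}. Large deviations are still allowed, so it matters how large a deviation the model can produce.

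Sec.~II collects the ingredients of the model. In Sec.~III we derive the amplitudes, the sum rule and the bound on its remainder. Sec.~IV evaluates the bound and presents explicit points, and Sec.~V concludes. The longer derivations are in the Appendices.

\section{The NB-LSSM}
We use the fields and parameters of Ref.~\cite{Dong}, with real couplings and flavour-diagonal sfermion masses. We neglect the $Z$--$Z'$ mixing angle, which is below $2\times10^{-4}$ here. The potential of the CP-even neutral fields is
\begin{align}
V={}&\tfrac14(\lambda\phi_u\phi_d+\lambda_2\phi_\eta\phi_{\bar\eta}-\kappa\phi_S^2)^2
+\tfrac14\phi_S^2\big[\lambda^2(\phi_u^2+\phi_d^2)+\lambda_2^2(\phi_\eta^2+\phi_{\bar\eta}^2)\big]\nonumber\\
&-\tfrac1{\sqrt2}\phi_S\big(T_\lambda\phi_u\phi_d+T_2\phi_\eta\phi_{\bar\eta}-\tfrac13T_\kappa\phi_S^2\big)+\tfrac12\sum_km_k^2\phi_k^2\nonumber\\
&+\tfrac1{32}(g_1^2+g_2^2)(\phi_u^2-\phi_d^2)^2+\tfrac12{\cal D}^2+\delta_t\frac{\phi_u^4}{8v_u^2},\label{V}
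\end{align}
where ${\cal D}=\frac14g_{YB}(\phi_u^2-\phi_d^2)-\frac12g_B(\phi_\eta^2-\phi_{\bar\eta}^2)$. The last term is the leading top/stop correction, with $0\le\delta_t\le m_h^2$. The choice $\delta_t=0$ gives the tree-level mixing used in Ref.~\cite{Dong}.\footnote{The mass matrix printed there has an additive $g_1$ in $m_{\phi_d\phi_\eta}$ and $m_{\phi_u\phi_\eta}$, and a factor 4 multiplying $|\lambda_2|^2$. These do not follow from Eq.~(\ref{V}), and we do not include them.}

Let $(Z_d,Z_u,Z_\eta,Z_{\bar\eta},Z_S)$ be the unit eigenvector describing $h^0$, with eigenvalue $0\le m_0^2\le m_h^2$. We write $\partial=\sum_kZ_k\,\partial/\partial\phi_k$, so that the coupling of $h^0$ to any multiplet is $\partial$ acting on its mass matrix. With $\mu=\lambda v_S/\sqrt2$, $u^2=v_\eta^2+v_{\bar\eta}^2$ and $s=\sin2\beta$, we define
\begin{gather}
\kappa_t=\frac{Z_u}{\sin\beta},\qquad\kappa_b=\frac{Z_d}{\cos\beta},\qquad\kappa_V=\kappa_t\sin^2\beta+\kappa_b\cos^2\beta>0,\nonumber\\
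\tilde s=s\,\frac{\kappa_t+\kappa_b}{2\kappa_V},\qquad\hat\mu=v\,\partial\mu=\frac{\lambda vZ_S}{\sqrt2},\qquad Z_D=\frac{v_\eta Z_\eta-v_{\bar\eta}Z_{\bar\eta}}{u}.
\end{gather}

The chargino mass matrix and the combinations we need are
\begin{gather}
X=\begin{pmatrix}M_2&a_u\\a_d&\mu\end{pmatrix},\qquad a_{u,d}=\frac{g_2v_{u,d}}{\sqrt2},\nonumber\\
D=M_2\mu-sm_W^2,\qquad\Sigma=M_2^2+\mu^2+2m_W^2,\qquad d=M_2^2-\mu^2 .
\end{gather}
For the chargino masses $m_1\le m_2$, the two numbers $(m_2\pm m_1)^2$ are, in some order, $\Sigma\pm2D=(M_2\pm\mu)^2+2m_W^2(1\mp s)$. Hence
\begin{equation}
|d|\le m_2^2-m_1^2,\qquad m_2-m_1\ge m_W\sqrt{2(1-s)}.\label{split}
\end{equation}
Also $m_2\ge|\mu|$, because $m_2$ is the norm of $X$.

The coupling $-\Lambda_Hh^0H^+H^-$ appears to depend on almost every parameter in Eq.~(\ref{V}), but most of this dependence can be removed. The $U(1)$ $D$ terms cancel in the trace of the charged scalar mass matrix:
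\[
{\rm Tr}\,M_\pm^2={\rm const}+\lambda^2\phi_S^2+\tfrac14g_2^2(\phi_u^2+\phi_d^2)+\delta_t\phi_u^2/(2v_u^2).
\]
With suitable field phases, $SU(2)$ invariance gives $M_\pm^2(\phi_d,\phi_u)^T=(\partial V/\partial\phi_d,\partial V/\partial\phi_u)^T$. Applying $\partial$ and projecting on the Goldstone direction shows that the $h^0G^+G^-$ coupling is $m_0^2\kappa_V/v$. Subtracting it from $\partial\,{\rm Tr}M_\pm^2$, we obtain
\begin{equation}
v\Lambda_H=4\mu\hat\mu+(2m_W^2-m_0^2)\kappa_V+\delta_t\kappa_t.\label{LH}
\end{equation}
Thus $\kappa$, $\lambda_2$, $T_\lambda$, $T_2$ and $T_\kappa$ enter the loops only through masses and the composition of $h^0$.

\section{The rare Higgs decays $h^0\rightarrow Z\gamma,VZ$}
We work at leading order in each channel and normalize the vertices as in Refs.~\cite{AKN,Dong}:
\begin{equation}
{\cal L}_{\rm eff}=\frac{\alpha}{4\pi v}h^0\Big(C_{\gamma\gamma}F_{\mu\nu}F^{\mu\nu}+\frac{2C_{\gamma Z}}{s_wc_w}F_{\mu\nu}Z^{\mu\nu}\Big).
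\end{equation}
The known $W$ and fermion loops \cite{LET,SMZg,AKN} give
\begin{align}
C_{\gamma\gamma}&=-4.16\kappa_V+0.92\kappa_t-0.02\kappa_b+\delta C_{\gamma\gamma},&C^{\rm SM}_{\gamma\gamma}&=-3.26,\nonumber\\
C_{\gamma Z}&=-2.53\kappa_V+0.135\kappa_t-0.002\kappa_b+\delta C_{\gamma Z},&C^{\rm SM}_{\gamma Z}&=-2.395,\label{SM}
\end{align}
where $\delta C$ denotes the loops of the new particles. We drop the imaginary parts, whose relative effect on the rates is of order $10^{-4}$ or less.

Let $\int=\int_0^1dx\int_0^1dt$, let $q^2$ be the squared mass of the second gauge boson, and put
\begin{gather}
\xi=x(1-x),\qquad\Phi=1-4t\xi,\qquad z=\xi\,[tm_h^2+(1-t)q^2],\nonumber\\
w_i=m_i^2-z,\qquad\Delta_{ij}=xw_i+(1-x)w_j .
\end{gather}
Consider a multiplet with charge $Q$, colour factor $N_c$ and $Z$ coupling matrix $G=T_3-Qs_w^2$. Its Higgs coupling is $-h^0\bar\psi_RY\psi_L+{\rm h.c.}$ for fermions and $-h^0\varphi^\dagger\Lambda\varphi$ for scalars. Appendix A shows that, in the mass basis and with all non-diagonal terms included,
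\begin{align}
\delta C^F_{\gamma Z}&=N_cQv\sum_{ij}m_i\big(Y_{ij}G^L_{ji}+Y_{ji}G^R_{ji}\big)\int\frac{x-2t\xi}{\Delta_{ij}},\label{F}\\
\delta C^S_{\gamma Z}&=N_cQv\sum_{ij}\Lambda_{ij}G_{ji}S_{ij},\qquad S_{ij}=\int\frac{t\xi}{\Delta_{ij}}.\label{S}
\end{align}

We now split the $Z$ coupling as
\begin{equation}
G=g_HQ+G',\qquad g_H=\tfrac12-s_w^2=0.269,\qquad G'=T_3-\tfrac12Q .
\end{equation}
The matrix $G'$ vanishes on the higgsinos and on $H^\pm$, the states through which $Z_S$ can have a large effect. Let $\hat C(q^2)$ and $E$ denote Eqs.~(\ref{F}) and (\ref{S}) with $G$ replaced by $Q$ and by $G'$, respectively, the latter at $q^2=m_Z^2$. Then
\begin{equation}
\delta C_{\gamma\gamma}=\hat C(0),\qquad\delta C_{\gamma Z}=g_H\,\delta C_{\gamma\gamma}+R,\qquad R=E+g_H\big[\hat C(m_Z^2)-\hat C(0)\big].\label{R}
\end{equation}

For the charginos the sums can be done exactly. Define
\begin{equation}
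U=w_1+w_2=\Sigma-2z,\quad P=w_1w_2=D^2-z\Sigma+z^2,\quad P'=(1-4\xi)P+\xi U^2 .
\end{equation}
The calculation in Appendix A gives $E_\chi=E_d+E_s$ and
\begin{align}
\hat C_\chi&=\int\Phi\,\frac{\hat\mu(M_2D-z\mu)-2\kappa_Vm_W^2(\tilde sD+z)}{P},\label{Chat}\\
E_d&=-\kappa_Vm_W^2\int\Big[\Phi\Big(1-\frac{\xi Ud}{P'}\Big)\frac{\tilde sD+z}{2P}-\frac{t\xi(1-4\xi)d}{P'}\Big],\label{Ed}\\
E_s&=\hat\mu m_W^2\int\frac{\xi}{P'}\Big[\Phi U\,\frac{D(M_2+s\mu)+z(\mu+sM_2)}{2P}+t(1-4\xi)(\mu+sM_2)\Big].\label{Es}
\end{align}
These formulae show that the non-diagonal terms need not be small. For $M_2=\mu\gg m_W$, the $\hat\mu$ part of the amplitude tends to $g_H\hat C_\chi$. The mixing is maximal in this limit, so the diagonal terms alone give $(g_H+\frac14)\hat C_\chi$, which is too large by a factor 1.9.

The production cross section and the total width cancel in ratios of signal strengths with a common production mode. Therefore $\mu_{Z\gamma}/\mu_{ZZ}=c_Z^2$ and $\mu_{\gamma\gamma}/\mu_{ZZ}=c_\gamma^2$, where $c_Z=C_{\gamma Z}/(\kappa_VC^{\rm SM}_{\gamma Z})$ and $c_\gamma=C_{\gamma\gamma}/(\kappa_VC^{\rm SM}_{\gamma\gamma})$. Eqs.~(\ref{SM}) and (\ref{R}) give $c_Z=1-K+Kc_\gamma+r$, with
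\begin{equation}
K=g_H\frac{C^{\rm SM}_{\gamma\gamma}}{C^{\rm SM}_{\gamma Z}}=0.366,\qquad
r=\frac{R-0.112(\kappa_t-\kappa_V)+0.003(\kappa_b-\kappa_V)}{\kappa_VC^{\rm SM}_{\gamma Z}}.\label{r}
\end{equation}
For $c_\gamma>0$ and $|r|<1-K$ this is the sum rule
\begin{equation}
\sqrt{\mu_{Z\gamma}}=(0.634+r)\sqrt{\mu_{ZZ}}+0.366\sqrt{\mu_{\gamma\gamma}}.\label{sum}
\end{equation}

It remains to bound $R$. We treat the charginos here and the scalars in Appendix B. On the integration domain $\Phi\ge0$ and $0\le z\le\bar z\equiv m_h^2/4$, and we assume $m_1^2>\bar z$. The moments we need are
\begin{equation}
\int\Phi=\frac23,\quad\int\Phi\,\xi t=\frac7{180},\quad\int\Phi\,\xi(1-t)=\frac{11}{180},\quad\int t\sqrt{\xi(1-4\xi)}=\frac1{12}.
\end{equation}
The mean of $z$ with weight $\Phi$ is thus $p\bar z$, where $p=(7+11q^2/m_h^2)/30$. At $q^2=m_Z^2$ we have $p=0.428$. A convex function lies above its tangents and below its chord, so
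\begin{equation}
\tfrac23F(p\bar z)\le\int\Phi F(z)\le\langle F\rangle\equiv\tfrac23\big[(1-p)F(0)+pF(\bar z)\big].\label{chord}
\end{equation}
The functions used below are increasing and convex, because their Taylor coefficients in $z$ are nonnegative. Four estimates then suffice.

(i) From $P'\ge\xi U^2$ and Eq.~(\ref{split}), we have $\xi U/P'\le1/U$ and $0<1-\xi Ud/P'\le2w_2/U$.

(ii) From $P'\ge2U\sqrt{\xi(1-4\xi)P}$, we have $\int t\xi(1-4\xi)U/P'\le1/\big(24\sqrt{P(\bar z)}\big)$. This also bounds the last term of Eq.~(\ref{Ed}), since $|d|\le U$.

(iii) Since $\bar z<m_W^2$, we have $M_2^2+\mu^2\le U$. Hence $|M_2+s\mu|$ and $|\mu+sM_2|$ are at most $\sqrt{(1+s^2)U}$.

(iv) Changing $q^2$ from 0 to $m_Z^2$ shifts $z$ by $\xi(1-t)m_Z^2$, so it changes $\int\Phi F$ by at most $\frac{11}{180}m_Z^2\max|F'|$. For the $\hat\mu$ part of $\hat C_\chi$ we apply this to the form $v\sum_im_iY_{ii}\int\Phi/w_i$. There $Y$ has rank one, so $v\sum_i|Y_{ii}|\le|\hat\mu|$.

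Inserting these estimates into Eqs.~(\ref{R}) and (\ref{Chat})--(\ref{Es}), we find for $\tilde s\ge0$ that $|R_\chi|\le\kappa_VB_d+|\lambda Z_S|B_s$, where
\begin{align}
B_d={}&m_W^2\Big\langle\frac{\tilde sm_1m_2+z}{w_1U}\Big\rangle+m_W^2\Big[\frac1{24\sqrt P}+\frac{11g_Hm_Z^2}{90}\frac{\partial}{\partial z}\frac{\tilde sm_1m_2+z}{P}\Big]_{z=\bar z},\label{Bd}\\
B_s={}&\frac{vm_W^2\sqrt{1+s^2}}{\sqrt2}\Big\{\Big\langle\frac{m_1m_2+z}{2P\sqrt U}\Big\rangle+\frac1{24\sqrt{UP}}\Big|_{z=\bar z}\Big\}+\frac{11g_Hvm_Z^2m_1}{180\sqrt2\,(m_1^2-\bar z)^2}.\label{Bs}
\end{align}
Both expressions are nondecreasing in $s$ and $\tilde s$. They decrease with $m_1$ and $m_2$, because $m_i/w_i$ decreases with $m_i$ and $m_2/U$ decreases with $m_2\ge m_1$. A single evaluation at the lower mass limits therefore covers a whole region of parameters.

We turn to $h^0\to VZ$. With $r_{Z,V}=m_{Z,V}^2/m_h^2$, the width is proportional to
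\begin{equation}
F_\parallel^2+\frac{8r_Vr_Z}{(1-r_Z-r_V)^2}F_\perp^2 .
\end{equation}
The form factors are given in Eq.~(20) of Ref.~\cite{AKN}. They are linear in $c_Z$ and are listed in TABLE~\ref{tabV}. Squaring them gives
\begin{equation}
\mu_{VZ}=\alpha_V\,\mu_{ZZ}+\beta_V\sqrt{\mu_{ZZ}\mu_{Z\gamma}}+\gamma_V\,\mu_{Z\gamma}.\label{VZ}
\end{equation}
We have set $\kappa_{t,b}=\kappa_V$ in the small direct terms. In the range considered below this changes $\mu_{\Upsilon Z}$ by less than $0.4\%$, and the other channels by much less.

\begin{table}[t]
\caption{The form factors of Ref.~\cite{AKN}, in MeV, and the coefficients of Eq.~(\ref{VZ}).}\label{tabV}
\begin{tabular}{|c|c|c|c|c|c|}\hline
$V$&$F_\parallel/\kappa_V$&$F_\perp/\kappa_V$&$\alpha_V$&$\beta_V$&$\gamma_V$\\\hline
$\rho^0$&$41.11-0.98c_Z$&$41.1-2640c_Z$&0.255&$-0.036$&0.781\\
$\omega$&$-7.14-0.29c_Z$&$-7.1-775.4c_Z$&0.098&0.024&0.878\\
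$\phi$&$-40.41+0.48c_Z$&$-40.8+744.1c_Z$&0.733&$-0.052$&0.319\\
$J/\psi$&$38.69-1.75c_Z$&$40.6-294.8c_Z$&0.711&$-0.197$&0.486\\
$\Upsilon(1S)$&$-119.63+1.52c_Z$&$-130.1+26.83c_Z$&1.071&$-0.076$&0.006\\\hline
\end{tabular}
\end{table}

\section{The numerical analyses}
All numbers below follow by substitution in the formulae given. We take $m_h=125.2$, $m_Z=91.19$, $m_W=80.37$ and $v=246.2$ GeV. As in Ref.~\cite{Dong}, we require the measured signal strengths \cite{PDG} to hold within $2\sigma$. Since $\mu_{WW}=\mu_{ZZ}$ in this model, these limits include
\begin{equation}
0.86\le\mu_{ZZ}\le1.16,\qquad0.98\le\mu_{\gamma\gamma}\le1.22,\qquad0.73\le\mu_{\tau\tau}\le1.09 .\label{data}
\end{equation}
We use two further groups of conditions.

(1) The first group contains the ranges and limits of Ref.~\cite{Dong}: $5\le\tan\beta\le60$, $|\lambda|\le1.5$, $|\mu|\le8.5$ TeV, $0<g_B\le0.85$, $-0.45\le g_{YB}\le0$, sleptons above 0.7 TeV and squarks above 2 TeV. We take their value $M_{Z'}=g_Bu=5.2$ TeV.

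(2) The second group is ours. We require $m_1\ge100$ GeV, $m_{H^\pm}\ge300$ GeV, sfermion trilinear terms $|A_f|\le6$ TeV, and $Z_S^2+Z_\eta^2+Z_{\bar\eta}^2\le0.3^2$. We also assume that $\kappa_b$ and $C_{\gamma\gamma}$ have their SM signs.

Nothing else is assumed about $\kappa$, $\lambda_2$, $T_\lambda$, $T_2$, $T_\kappa$, $\tan\beta'$ or $M_2$. From $\mu_{\tau\tau}/\mu_{ZZ}=\kappa_b^2/\kappa_V^2$ we get $0.79\le\kappa_b/\kappa_V\le1.13$. It follows that $|\kappa_t/\kappa_V-1|\le0.0084$, $s\le5/13$ and $0<\tilde s\le0.41$. The normalization of the eigenvector gives $\kappa_V\ge0.953$, and Eq.~(\ref{split}) gives $m_2-m_1\ge89$ GeV.

The $\kappa_{t,b}$ terms in the numerator of Eq.~(\ref{r}) are below $0.002\kappa_V$. Appendix B bounds the scalar part of $R$ by $\kappa_VB_d'+|\lambda Z_S|B_s'+0.185|Z_D|$. Using $Z_S^2+Z_D^2\le0.3^2$ and the Cauchy--Schwarz inequality, we obtain
\begin{equation}
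|r|\le\frac1{2.395}\Big[B_d+B_d'+0.002+\frac{0.3}{0.953}\sqrt{1.5^2(B_s+B_s')^2+0.185^2}\Big].\label{rb}
\end{equation}
TABLE~\ref{tabr} evaluates this bound in three regions. Regions II and III together exhaust conditions (1) and (2). The last row follows from Eqs.~(\ref{sum}) and (\ref{data}):
\begin{equation}
0.950-0.928\,|r|\le\sqrt{\mu_{Z\gamma}}\le1.0872+1.0771\,|r| .
\end{equation}
The same intervals hold for all five $\mu_{VZ}$. Indeed, Eq.~(\ref{VZ}) places $\mu_{VZ}$ between $\mu_{ZZ}$ and $\mu_{Z\gamma}$ for $V=\rho^0,\omega,\phi,J/\psi$, and places $\mu_{\Upsilon Z}$ within $2\%$ of $\mu_{ZZ}$.

\begin{table}[t]
\caption{Bounds on the remainder and on the signal strengths, rounded outward.}\label{tabr}
\begin{tabular}{|l|c|c|c|}\hline
Region&I&II&III\\\hline
$|\mu|$/TeV&$\le2$&$\le2$&2--8.5\\
Lower limits on $(m_1,m_2)$/GeV&(200, 289)&(100, 189)&(100, 2000)\\\hline
$B_d,\ B_s$&0.031, 0.029&0.185, 0.244&0.015, 0.066\\
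$B_d',\ B_s'$&0.023, 0.004&0.023, 0.004&0.089, 0.012\\\hline
Bound on $|r|$ if $Z_S=Z_D=0$&0.024&0.088&0.045\\
Bound on $|r|$&0.049&0.143&0.074\\\hline
$\mu_{Z\gamma},\ \mu_{VZ}$&0.81--1.30&0.66--1.55&0.77--1.37\\\hline
\end{tabular}
\end{table}

Next we show that the model reaches larger deviations than the scan of Ref.~\cite{Dong} found. We choose the Higgs eigenvector first and solve the eigenvalue equation for the parameters. This gives
\begin{gather}
\tan\beta=5,\quad\tan\beta'=1,\quad g_B=0.8,\quad g_{YB}=0,\quad u=6.5\ {\rm TeV},\quad v_S=1\ {\rm TeV},\nonumber\\
\lambda=0.7,\quad\lambda_2=0.13,\quad\kappa=0.08574,\quad\delta_t=9275\ {\rm GeV}^2,\nonumber\\
T_\lambda=1682.9\ {\rm GeV},\quad T_2=9.552\ {\rm GeV},\quad T_\kappa=-113.5\ {\rm GeV}.\label{pt}
\end{gather}
Here $\delta_t\simeq(96\ {\rm GeV})^2$ is a stop correction of the usual size, which we treat as an input. The sfermions and the Abelian gauginos are taken heavy enough to decouple from the decays.

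Appendix C shows that this point is a local minimum. Its lightest CP-even state has mass 125.2 GeV and
\begin{equation}
\kappa_V^2=0.9792,\quad\kappa_b=0.89\kappa_V,\quad\kappa_t=1.0044\kappa_V,\quad Z_S=-0.12\kappa_V .
\end{equation}
Thus $\mu=495$ GeV, $\hat\mu=-14.62\kappa_V$ GeV and $\tilde s=0.3643$. With the SM branching ratios \cite{YR} and the gluon coupling $\kappa_g\simeq1.05\kappa_t-0.05\kappa_b$, the gluon-fusion signal strengths are
\begin{equation}
\mu_{ZZ}=\frac{\kappa_g^2\kappa_V^2}{0.644\kappa_b^2+0.245\kappa_V^2+0.082\kappa_g^2+0.029\kappa_t^2}=1.151,\qquad\mu_{bb}=\mu_{\tau\tau}=0.91 .
\end{equation}

We take $M_2=115$ or 215 GeV. In both cases $D>0$, $d<0$, $\hat\mu<0$, $\Lambda_H<0$ and $M_2D/\mu>m_1^2$. Every term of Eqs.~(\ref{Chat})--(\ref{Es}), and the $H^\pm$ loop, then has the sign of the $W$ loop, and $(M_2D-z\mu)/P\ge M_2/D$. Moreover $P'\le U^2/4$ gives $-\xi Ud/P'\ge4\xi|d|/\Sigma$. The weight $4\xi\Phi$ has integral $2/5$ and gives $z$ a mean above $p\bar z$. Convexity therefore yields
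\begin{equation}
-\delta C_{\gamma Z}\ge\frac43\kappa_Vm_W^2\Big(g_H+\frac14+\frac{3|d|}{20\Sigma}\Big)\frac{\tilde sD+z}{P}\Big|_{z=p\bar z}+\frac{2g_H|\hat\mu|M_2}{3D}.\label{low}
\end{equation}
The diphoton amplitude is bracketed by Eq.~(\ref{chord}). The results are in TABLE~\ref{tabp}. Both points satisfy the $2\sigma$ Higgs constraints. The first has twice the $10\%$ deviation of Ref.~\cite{Dong}, and the second lies in region I. As in that work, we have not imposed LHC searches for electroweakinos or extra Higgs bosons, nor global vacuum stability.

\begin{table}[t]
\caption{Two points with the Higgs sector of Eq.~(\ref{pt}).}\label{tabp}
\begin{tabular}{|c|c|c|c|c|c|}\hline
$M_2$/GeV&$(m_1,m_2)$/GeV&$-\delta C_{\gamma\gamma}/\kappa_V$&$-\delta C_{\gamma Z}/\kappa_V$&$\mu_{\gamma\gamma}$&$\mu_{Z\gamma}$\\\hline
115&(106.8, 509.6)&0.087--0.092&$\ge0.0532$&1.21&$\ge1.20$\\
215&(202.6, 512.9)&0.053--0.054&$\ge0.0258$&1.18&$\ge1.17$\\\hline
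\end{tabular}
\end{table}

Finally, our formulae identify the origin of the effects reported earlier. Eq.~(\ref{VZ}) gives $\mu_{\Upsilon Z}/\mu_{Z\gamma}\simeq1-2.07(c_Z-1)$. A $10\%$ effect from new particles in the $h^0Z\gamma$ loop would therefore separate these two channels by $10\%$. Ref.~\cite{Dong} reports that its curves for all channels nearly coincide. This requires $c_Z\simeq1$, so the deviation along those curves lies in the common factor $\mu_{ZZ}$. Consistently, Eqs.~(\ref{Chat})--(\ref{Es}) give a chargino term of only $-0.0015\kappa_V+0.024Z_S$ at the benchmark of that paper, which is less than $1\%$ in the rate.

For the benchmark spectra of Ref.~\cite{RNS} ($m_1\simeq106$ GeV, $m_2\simeq1.25$ TeV, $\tan\beta=30$), estimates (i) and (ii) bound the chargino term in $C_{\gamma Z}$ by 0.01. Charginos thus cannot enhance the width by $20\%$ there. One of those benchmarks has $m_h=127.7$ GeV, where the kinematic factor $m_h^3(1-r_Z)^3$ alone is $21\%$ larger than at 125.2 GeV.

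\section{Discussion and conclusion}
We have obtained the complete one-loop $h^0Z\gamma$ coupling of the CP-conserving NB-LSSM in a form that can be bounded over whole regions of parameters. Eqs.~(\ref{sum}) and (\ref{VZ}) express the six rare signal strengths through $\mu_{ZZ}$ and $\mu_{\gamma\gamma}$, and Eq.~(\ref{rb}) controls the remainder. The derivation also applies to the NMSSM, with $Z_D=0$, and to the MSSM, with $Z_S=Z_D=0$. It explains the correlation seen in Refs.~\cite{Cao,BBC}.

Under the conditions of Sec.~IV, the largest attainable $\mu_{Z\gamma}$ lies between 1.20 and 1.55. In region I it lies between 1.17 and 1.30. A value near 2 is excluded under these conditions, however the singlet couplings and Higgs soft terms are tuned. The upper limits are not optimal, because they add the worst cases of all sectors, and they do not include higher-order corrections. The ratio $\mu_{Z\gamma}/\mu_{ZZ}$ is the observable that isolates new particles in the loop.

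\appendix
\section{The form factors}
Let $k$ and $q$ be the photon and $Z$ momenta, with Lorentz indices $\mu$ and $\nu$. Gauge invariance makes the amplitude proportional to $q^\mu k^\nu-k\cdot q\,g^{\mu\nu}$. It suffices to find the coefficient of $q^\mu k^\nu$, which is finite and comes only from triangle diagrams.

The photon coupling is diagonal. A triangle therefore has two propagators of mass $m_i$, with momenta $l+k$ and $l$, and one of mass $m_j$, with momentum $l-q$. We assign the Feynman parameters $y_1=xt$ to $l+k$ and $y_2=1-x$ to $l-q$, and shift $l\to l-y_1k+y_2q$. The measure becomes $x\,dx\,dt$ and the denominator $\Delta_{ij}$.

For scalars, the numerator $(2l+k)^\mu(2l-q)^\nu$ contributes $-4y_1y_2\,q^\mu k^\nu$. We add the diagram with the photon on the other line, which is obtained by $i\leftrightarrow j$ and $x\to1-x$. This turns $xy_1y_2$ into $t\xi$, the weight in Eq.~(\ref{S}).

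For fermions, only the three terms with one mass insertion contribute. In units of $4q^\mu k^\nu$, their traces are
\begin{equation}
m_i(y_1-2y_1y_2),\qquad m_i(1-y_1-y_2),\qquad m_j(y_2-2y_1y_2).
\end{equation}
Collecting the coefficient of $m_i$ from both diagrams gives
\[
x^2[1-2t(1-x)]+x(1-x)[1-2t(1-x)]=x-2t\xi .
\]
With the insertion on line $i$, line $j$ keeps its chirality. This selects $Y_{ij}G^L_{ji}$ or $Y_{ji}G^R_{ji}$, as in Eq.~(\ref{F}). The $\gamma_5$ traces cancel for real couplings. The two overall constants are fixed by the known heavy-particle limits \cite{LET}, which are $\frac23N_cQGvY/m$ and $\frac1{12}N_cQGv\Lambda/m^2$.

For charginos $Y=\partial X$ and $G'=(1+\tau_3)/4$ in the gauge basis, where $\tau_a$ are the Pauli matrices. We split the weight into its even and odd parts under $x\to1-x$:
\[
x-2t\xi=\tfrac12\Phi-\tfrac12(1-2x).
\]
The unit matrix in Eq.~(\ref{F}) gives $\hat C_\chi=\frac v2\int\Phi\,\partial\ln P$. This is Eq.~(\ref{Chat}), because
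\[
v\,\partial\Sigma=4m_W^2\kappa_V+2\mu\hat\mu,\qquad v\,\partial D=M_2\hat\mu-2m_W^2\tilde s\kappa_V .
\]

For the $\tau_3$ part, put $A=X^T\partial X$ and $w=X^TX-z=U/2+n$, where $n=n_1\tau_1+n_3\tau_3$ and $n^2=U^2/4-P$. The left-handed sum $\sum_{ij}A_{ij}(\tau_3)_{ji}/\Delta_{ij}$ equals ${\rm Tr}(AN)$, where $N$ solves $xNw+(1-x)wN=\tau_3$. Separating the parts of $\tau_3$ that commute and anticommute with $n$, we find
\begin{equation}
N=\frac{U\tau_3-(1-2x)[n,\tau_3]}{2P'}+\frac{2\xi Un_3}{PP'}\,n-\frac{n_3}{P}.
\end{equation}
The required traces are
\begin{gather*}
{\rm Tr}A=\tfrac12\partial\Sigma,\qquad{\rm Tr}(A\tau_3)=\partial n_3,\qquad{\rm Tr}(An)=\tfrac14(U\partial\Sigma-2\partial P),\\
{\rm Tr}(A[n,\tau_3])=2n_1(A_{12}-A_{21}),
\end{gather*}
with $n_1=M_2a_u+\mu a_d$ and $A_{12}-A_{21}=M_2\partial a_u-\mu\partial a_d+a_d\partial\mu$.

The right-handed term follows from $a_u\leftrightarrow a_d$. In the sum over both chiralities, $n_3$ adds up to $d$, and $n_1(A_{12}-A_{21})$ adds up to
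\[
\Omega=d\,(a_u\partial a_u+a_d\partial a_d)+2m_W^2(\mu+sM_2)\,\partial\mu .
\]
Using $(1-2x)^2=1-4\xi$, we arrive at
\begin{equation}
E_\chi=\frac v8\int\frac1{P'}\Big\{\Phi\Big[(P'-\xi Ud)\,\partial\ln P+\frac U2\partial d-\frac{1-4\xi}2d\,\partial\Sigma\Big]+(1-4\xi)\Omega\Big\}.\label{Egen}
\end{equation}

This expression is linear in $\partial$. For the doublet components of $h^0$ we have $\partial d=0$ and $\Omega=d\,\partial\Sigma/2$, which gives Eq.~(\ref{Ed}). For the $\phi_S$ component we have $\partial d=-\partial\Sigma=-2\mu\,\partial\mu$ and $\partial P=P_\mu\partial\mu$, where $P_\mu=2(M_2D-z\mu)$. The square bracket in Eq.~(\ref{Egen}) is then $\partial\mu$ times
\[
(1-4\xi)\big[P_\mu-\mu(U+d)\big]+\xi U\big[(U-d)P_\mu-4\mu P\big]/P .
\]
Eq.~(\ref{Es}) follows from the polynomial identities
\begin{align*}
P_\mu-\mu(U+d)&=-2m_W^2(\mu+sM_2),\\
(U-d)P_\mu-4\mu P&=4m_W^2\big[D(M_2+s\mu)+z(\mu+sM_2)\big].
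\end{align*}

\section{The scalar couplings and their remainders}
In this Appendix $m_1\le m_2$ are the masses in a scalar multiplet, $\bar w_i=m_i^2-\bar z$, and $\|\cdot\|$ is the operator norm.

The diagonal entries of a sfermion mass matrix contain $m_f^2$, the electroweak $D$ term and $q_f{\cal D}$, where $q_f=g_{YB}Y_f+g_B(B-L)_f/2$. Condition (1) gives $|q_f|\le0.45$ for sleptons and $|q_f|\le0.3$ for squarks. Hence
\begin{equation}
v|\Lambda_{LL}|,\ v|\Lambda_{RR}|\le L_f\equiv2m_f^2\kappa_f+(121\ {\rm GeV})^2\kappa_V+|q_f|_{\max}\,vM_{Z'}|Z_D| .
\end{equation}
The off-diagonal entry is $m_{LR}^2=m_f(A_f-\mu t_f)$, where $t_f=\cot\beta$ for up-type and $t_f=\tan\beta$ for down-type sfermions. Let $X_f$ be the largest $|m_{LR}^2|$ allowed in a region. The limits on $\kappa_{t,b}$ then give
\begin{equation}
v|\Lambda_{LR}|\le L_f'\equiv1.04X_f\kappa_V+m_f\,t_{f,\max}|\hat\mu| .
\end{equation}

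For the part $\Lambda_0$ of $\Lambda$ that is diagonal in the gauge basis, we put $w=M^2-z$ and write
\[
\sum_{ij}\frac{(\Lambda_0)_{ij}G'_{ji}}{\Delta_{ij}}=\int_0^\infty d\tau\,{\rm Tr}\big[e^{-\tau xw}\Lambda_0e^{-\tau(1-x)w}G'\big].
\]
Its modulus is at most $\|\Lambda_0\|\,{\rm Tr}|G'|/\bar w_1$.

For the off-diagonal part, let $G'=g_0+g_3\tau_3$ and $\sin2\theta=2m_{LR}^2/(m_2^2-m_1^2)$. The sum in Eq.~(\ref{S}) becomes
\[
\Lambda_{LR}\sin2\theta\,\big[g_3\cos2\theta\,(S_{11}+S_{22}-2S_{12})-g_0(S_{11}-S_{22})\big].
\]
Since $S_{22}\le S_{12}\le S_{11}$, the bracket is at most $\|G'\|(S_{11}-S_{22})$ in modulus. We also have $S_{11}-S_{22}\le(m_2^2-m_1^2)/(12\bar w_1\bar w_2)$ and $\bar w_2\ge\bar w_1+2|m_{LR}^2|$. For any mixing angle it follows that
\begin{equation}
|E_{\tilde f}|\le N_c|Q|\Big[\frac{L_f\,{\rm Tr}|G'|}{12\bar w_1}+\frac{L_f'X_f\|G'\|}{6\bar w_1(\bar w_1+2X_f)}\Big].\label{Ef}
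\end{equation}
The pair $N_c|Q|({\rm Tr}|G'|,\|G'\|)$ equals $(\frac12,\frac12)$ for sleptons, $(1,\frac23)$ for up squarks and $(\frac12,\frac13)$ for down squarks. For $H^\pm$ we have $E=0$. Finally, $\int t(1-t)\xi^2=1/180$ gives, for every scalar multiplet,
\begin{equation}
|\hat C(m_Z^2)-\hat C(0)|\le\frac{N_cQ^2m_Z^2\,v\,{\rm Tr}|\Lambda|}{180\,\bar w_1^2}.\label{mis}
\end{equation}

We insert $m_t=173$, $m_b=4.2$ and $m_\tau=1.78$ GeV, and quote the values for $|\mu|\le2$ (8.5) TeV.
\begin{itemize}
\item The first term of Eq.~(\ref{Ef}), summed over all flavours, gives $0.0064\kappa_V+0.1843|Z_D|$. The second coefficient is proportional to $M_{Z'}$.
\item The second term gives $\kappa_V$ times 0.0096 (0.0648) for staus, 0.0057 (0.0077) for stops, 0.0008 (0.0082) for sbottoms and 0.0001 (0.0009) for the other flavours. It also gives $0.0009\ (0.0015)\,|\lambda Z_S|$.
\item Eq.~(\ref{mis}), multiplied by $g_H$, gives $0.0024\ (0.0100)\,|\lambda Z_S|$ for the $4\mu\hat\mu$ term of Eq.~(\ref{LH}). Its other contributions add less than 0.0002 to each coefficient.
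\end{itemize}
The sums give $B_d'$ and $B_s'$ in TABLE~\ref{tabr}, and the coefficient 0.185 of $|Z_D|$.

\section{The Higgs spectrum of the explicit point}
For $\tan\beta'=1$ and $g_{YB}=0$, the field $(\phi_\eta-\phi_{\bar\eta})/\sqrt2$ does not mix, and at Eq.~(\ref{pt}) its mass is close to $M_{Z'}$. For the other fields we use the basis
\[
h=\phi_d\cos\beta+\phi_u\sin\beta,\quad H=\phi_d\sin\beta-\phi_u\cos\beta,\quad\phi_S,\quad\phi_+=(\phi_\eta+\phi_{\bar\eta})/\sqrt2 .
\]
Put $c=\cos2\beta$, $\bar A=T_\lambda/\sqrt2+\lambda\kappa v_S$, $\bar m^2=m_Z^2-\lambda^2v^2/2$ and $sm_A^2=\sqrt2T_\lambda v_S+\lambda\kappa v_S^2-\lambda\lambda_2u^2/2$. After the soft masses are eliminated by the stationarity conditions, Eq.~(\ref{V}) gives
\begin{gather}
M^2_{hh}=m_Z^2-\bar m^2s^2+\delta_t\sin^2\beta,\qquad M^2_{hH}=\bar m^2sc-\tfrac12\delta_ts,\nonumber\\
M^2_{HH}=m_A^2+\bar m^2s^2+\delta_t\cos^2\beta,\qquad M^2_{hS}=v(\lambda^2v_S-\bar As),\qquad M^2_{HS}=v\bar Ac,\nonumber\\
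M^2_{h+}=\tfrac12\lambda\lambda_2uvs,\qquad M^2_{H+}=-\tfrac12\lambda\lambda_2uvc,\qquad M^2_{++}=\tfrac12\lambda_2^2u^2,\nonumber\\
M^2_{S+}=u\Big[\lambda_2(\lambda_2-\kappa)v_S-\frac{T_2}{\sqrt2}\Big],\qquad M^2_{SS}=2\kappa^2v_S^2+\frac{T_\kappa v_S}{\sqrt2}+\frac{T_\lambda v^2s+T_2u^2}{2\sqrt2v_S}.
\end{gather}
At Eq.~(\ref{pt}), in units of $10^3\ {\rm GeV}^2$,
\begin{equation}
M^2=\begin{pmatrix}18.20&0.537&2.27&28.01\\0.537&1345.2&-284.1&67.21\\2.27&-284.1&91.0&-6.50\\28.01&67.21&-6.50&357.0\end{pmatrix}.
\end{equation}
Multiplication shows that $(1,-0.022,-0.12,-0.08)$ is an eigenvector with eigenvalue $15.675$, to the precision shown. Subtracting this eigenvalue from the diagonal leaves the lower $3\times3$ block positive definite. By interlacing, this is the lightest CP-even state. The charged Higgs mass is $(m_A^2+m_W^2-\lambda^2v^2/2)^{1/2}=1.16$ TeV.

For the CP-odd directions, let $\theta_1,\theta_2,\theta_3$ be the phases of $SH_uH_d$, $S\eta\bar\eta$ and $S^3$. Twice the quadratic part of the potential is
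\[
A_1\theta_1^2+A_2\theta_2^2+A_3\theta_3^2+A_4(\theta_1-\theta_3)^2+A_5(\theta_2-\theta_3)^2-A_6(\theta_1-\theta_2)^2,
\]
where
\begin{gather*}
A_1=\frac{T_\lambda v_Sv_uv_d}{\sqrt2},\qquad A_2=\frac{T_2v_Su^2}{2\sqrt2},\qquad A_3=-\frac{T_\kappa v_S^3}{3\sqrt2},\\
A_4=\frac{\lambda\kappa v_S^2v_uv_d}2,\qquad A_5=\frac{\lambda_2\kappa v_S^2u^2}4,\qquad A_6=\frac{\lambda\lambda_2v_uv_du^2}4 .
\end{gather*}
These coefficients equal $(1.39,\,14.3,\,2.68,\,0.035,\,11.8,\,1.12)\times10^{10}\ {\rm GeV}^4$. All are positive and $1/A_6>1/A_1+1/A_2$, so the form is positive definite. The lightest pseudoscalar is mostly the phase of $\eta\bar\eta$ and has a mass of about 130 GeV, so it opens no new decay of $h^0$.

\end{document}
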